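\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\let\mod=\undefined
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\mod}{mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\CB}{{\mathcal B}}
\newcommand{\CE}{{\mathcal E}}
\newcommand{\CF}{{\mathcal F}}
\newcommand{\CG}{{\mathcal G}}
\newcommand{\CK}{{\mathcal K}}
\newcommand{\CO}{{\mathcal O}}
\newcommand{\CQ}{{\mathcal Q}}
\newcommand{\CR}{{\mathcal R}}
\newcommand{\CS}{{\mathcal S}}
\newcommand{\CV}{{\mathcal V}}
\newcommand{\CW}{{\mathcal W}}
\newcommand{\ov}{\overline}
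\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Minimal singularities of orbit closures in module varieties
and cones over chain varieties
\footnotetext{Mathematics Subject Classification (2020):
14L30 (Primary); 14B05, 16G10, 16G20 (Secondary).}
\footnotetext{Key Words and Phrases: Module varieties, minimal
degenerations, types of singularities, finitely presented functors.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the singularities of minimal degenerations of modules that
satisfy Bongartz's two conditions on homomorphism spaces. The algebra,
the codimension and the characteristic are arbitrary. The singularities
are exactly the cones over Segre products of varieties of chains of
incident points and hyperplanes. In particular, they are normal and
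Cohen--Macaulay.
\end{abstract}

\section{Introduction and the main results}

We fix an algebraically closed field $k$ and a finitely generated
associative unital $k$-algebra $A$. All modules are left $A$-modules of
finite dimension, and $[U,V]$ stands for $\dim_k\Hom_A(U,V)$. The module
structures on $k^d$ form an affine variety $\mod_A(d)$, on which $\GL(d)$
acts by base change. We write $\CO_M$ for the orbit of a module $M$. A
module $N$ is a degeneration of $M$ if $\CO_N\subseteq\ov{\CO}_M$. The
degeneration is minimal if $N\not\simeq M$ and no orbit closure lies
strictly between $\ov{\CO}_N$ and $\ov{\CO}_M$.

Two pointed varieties are smoothly equivalent if some pointed variety
maps smoothly to both \cite{Hes}. The class of $(\mathcal X,x)$ is denoted
by $\Sing(\mathcal X,x)$, and the class of $\ov{\CO}_M$ at a point of
$\CO_N$ by $\Sing(M,N)$. The types attached to minimal degenerations are
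called minimal singularities. They were determined by Kraft and Procesi
\cite{KP} for nilpotent matrices, by Bongartz \cite{Bmin} for Dynkin
quivers, and by Bender and Bongartz \cite{BB} for the Kronecker quiver.

A basic tool in this subject is a theorem of Bongartz. Let $\CE_M(V,U)$
be the set of classes in $\Ext^1_A(V,U)$ with middle term isomorphic to
$M$. Suppose that $N$ is a degeneration of $M$ and
\begin{equation}\label{cond}
N=U\oplus V,\qquad [U,M]=[U,N],\qquad [M,V]=[N,V].
\end{equation}
Then, by \cite[Thm.5]{Bmin}, the set $\CE_M(V,U)$ is not empty and
\begin{equation}\label{bongartz}
\Sing(M,N)=\Sing\bigl(\ov{\CE_M(V,U)},0\bigr).
\end{equation}
Zwara \cite{Z} computed the right hand side for every algebra when
$\CO_N$ has codimension two in $\ov{\CO}_M$: it is the cone over a
rational normal curve. Using \cite{BF}, he deduced that the same cones
account for all minimal disjoint degenerations of preprojective modules
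over extended Dynkin quivers.

We compute \eqref{bongartz} for minimal degenerations of any codimension.
For $m\geq2$ and $n\geq1$ define the \emph{chain variety}
$$
\Ch(m,n)=\bigl\{(p_1,\ldots,p_n)\in(\BP^{m-1})^n;\;
p_i\cdot p_{i+1}=0\text{ for }i<n\bigr\},
$$
where the dot is the standard bilinear form on $k^m$. We consider it in
the Segre embedding. Its points are the sequences (point, hyperplane,
point, \dots) in $\BP^{m-1}$ with incident neighbours. Thus $\Ch(m,1)$ is
a projective space, $\Ch(m,2)$ is a flag variety, and $\Ch(2,n)$ is the
rational normal curve of degree $n$. An empty Segre product is a point.

\begin{thm}\label{main}
Let $N$ be a minimal degeneration of $M$ satisfying \eqref{cond}. Then
$\Sing(M,N)$ is the type of the vertex of the affine cone over a Segre
product
$$
\Ch(m_1,n_1)\times\cdots\times\Ch(m_t,n_t),\qquad t\geq0.
$$
This cone has dimension $\dim\CO_M-\dim\CO_N$, and it is normal and
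Cohen--Macaulay. Every such product occurs for suitable $A$, $M$ and $N$.
\end{thm}

For instance, the singular types in codimension three are the cones over
$\BP^1\times\BP^1$ embedded by $\CO(a,b)$ with $a,b\geq1$. The Veronese
surface and the smooth quadrics of dimension at least three never occur.
Note that orbit closures need not be normal or Cohen--Macaulay, even for
the Kronecker quiver \cite{Zkron}. The theorem does not cover non-minimal
degenerations, which \cite{Z} allows in codimension two. The Kleinian
singularities in \cite{KP} show that \eqref{cond} cannot be omitted.
However, it is often automatic.

\begin{thm}\label{main2}
Let $0\to U\to M\to V\to0$ be an exact sequence such that $N=U\oplus V$
is a minimal degeneration of $M$. Assume that $\Ext^1_A(Y,Y)=0$ for every
indecomposable summand $Y$ of $N$. Then $\Sing(M,N)$ is one of the types
in Theorem~\ref{main}.
\end{thm}

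\begin{cor}\label{preproj}
The minimal singularities of preprojective modules over finite
dimensional algebras are exactly the types in Theorem~\ref{main}.
\end{cor}

Section~\ref{geometry} contains two geometric lemmas. In
Section~\ref{functors} we regard the projectivization $X$ of $\CE_M(V,U)$
as a family of functors. Section~\ref{bundle} produces a projective bundle
structure on $X$, which is used in Section~\ref{constant} to pass from $X$
to a smaller variety of the same kind. Section~\ref{chains} identifies
$X$. The theorems are proved in Sections~\ref{proof1} and~\ref{proof2},
and Section~\ref{example} shows that all the listed types occur.

The idea of embedding $X$ into a Segre product by successive pushouts is
Zwara's \cite{Z}, who applied it to curves. The fibres in
Section~\ref{bundle} are analogues of those of Nakajima's Hecke
correspondences \cite{Nak}. The computation in Section~\ref{chains} is
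related to Sato's theorem \cite{Sato} on varieties with two projective
bundle structures. Our reference for Auslander--Reiten theory is
\cite{ARS}.

\section{Chain varieties and Grassmannians}\label{geometry}

Projective spaces and bundles parametrize lines, and Grassmannians
parametrize subspaces.

\begin{lem}\label{acm}
A Segre product of chain varieties is projectively normal, and its affine
cone is Cohen--Macaulay.
\end{lem}

\begin{proof}
By the K\"unneth formula, it is enough to prove two claims about the line
bundle $\CO(a_1,\ldots,a_n)$ on $X=\Ch(m,n)$.
\begin{enumerate}
\item[(a)] If all $a_i\geq0$, then it has no higher cohomology, and its
sections are restrictions of multihomogeneous forms.
\item[(b)] If all $a_i<0$, then it has no cohomology in degrees below
$\dim X$.
\end{enumerate}
Both are clear for $m=2$ and for $n=1$. Otherwise we use induction on $n$.
Forgetting $p_1$ makes $X$ a $\BP^{m-2}$-bundle $\BP\CV$ over
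$\Ch(m,n-1)$. Here $\CV$ is the kernel of $\CO^m\to\CO(1)$, and twists
refer to the coordinate $p_2$. For $a\geq0$ there is an exact sequence
$$
0\to\Sym^{a-1}k^m\otimes\CO(-1)\to\Sym^ak^m\otimes\CO\to\Sym^a\CV^\ast\to0 .
$$
This gives (a), because $\CO(-1,a_3,\ldots,a_n)$ has no cohomology. If
$a_1<0$, the only possibly nonzero direct image of $\CO_{\BP\CV}(a_1)$ is
$(\Sym^{-a_1-m+1}\CV^\ast)^\ast(-1)$, in degree $m-2$. It is the kernel
of a surjection from a sum of copies of $\CO(-1)$ to a trivial bundle.
This gives (b).
\end{proof}

The next proof uses the method of chains of rational curves
(compare \cite[IV.4]{Kol}).

\begin{lem}\label{rankone}
Let $\Pi$ be a nonempty product of Grassmannians of nonzero subspaces, and
let $\CS$ be the direct sum of the tautological subbundles. Let $\Sigma$
be an irreducible projective variety with an ample line bundle $H$.
Suppose that $\psi:\Sigma\to\Pi$ is surjective with irreducible fibres of
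constant dimension, and that $q:\Sigma\to\Sigma'$ is a projective bundle
of positive relative dimension. If $\psi^\ast\CS\otimes H$ is a pullback
along $q$, then $\CS$ has rank one.
\end{lem}

\begin{proof}
On a line in a fibre of $q$, every summand of $\psi^\ast\CS$ has negative
degree. The image of the line is therefore a curve meeting every divisor
of $\Pi$.

Consider the equivalence relation on $\Pi$ generated by identifying the
points in the image of each fibre of $q$. Its graph $R$ is obtained from
the diagonal by applying $\psi q^{-1}q\psi^{-1}$ repeatedly in the second
coordinate. This operation preserves irreducible closed sets, so the
process stops and $R$ is irreducible and closed.

Suppose that $R\neq\Pi\times\Pi$, and put $d=\dim R-\dim\Pi$. Take
inequivalent points $z_0$ and $z_1$ whose classes have dimension $d$.
Choose $d+1$ hypersurfaces through $z_1$ whose intersection $\Lambda$
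misses the class of $z_0$ and meets that of $z_1$ in a finite set. A
component of $R\cap(\Pi\times\Lambda)$ through $(z_1,z_1)$ has dimension
at least $\dim\Pi-1$, and its first projection has a finite fibre over
$z_1$. The image of this projection contains a divisor and misses the
class of $z_0$. This is impossible, since that class contains a curve as
above.

Now fix $z\in\Pi$ and a large integer $l$. Let $\Theta$ be the projective
variety of the sequences $(x_1,x_1',\ldots,x_l,x_l')$ in $\Sigma$ with
$$
\psi(x_1)=z,\qquad q(x_i)=q(x_i'),\qquad\psi(x_i')=\psi(x_{i+1}).
$$
The map $\Theta\to\Pi$ given by $\psi(x_l')$ is surjective. The pullback
of $\CS\otimes\CS^\ast$ along it is trivial, because
$\psi^\ast(\CS\otimes\CS^\ast)$ comes from both $\Pi$ and $\Sigma'$. So
$\CS\otimes\CS^\ast$ has no summand of negative degree on any line. On a
line in a factor of $\Pi$ we have $\CS\simeq\CO(-1)\oplus\CO^{r-1}$, where
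$r$ is the rank. Hence $r=1$.
\end{proof}

\section{Extensions and functors}\label{functors}

In Sections~\ref{functors}--\ref{chains} the algebra $A$ is finite
dimensional. We recall some facts from \cite{AR} and \cite[Ch.IV]{ARS}.
Let $\CF$ be the category of finitely presented contravariant $k$-linear
functors from modules to vector spaces. It is abelian, of global
dimension at most two. It has enough projectives $P_Y=\Hom_A(-,Y)$ and
enough injectives $\Hom_A(Y,-)^\ast$. Its simple objects $S_Y$ correspond
to the indecomposable modules $Y$, and each object has an essential socle
of finite length. We write $\soc_YF\subseteq F(Y)$ for the value of the
socle of $F$ at $Y$. All subfunctors below belong to $\CF$.

The functors vanishing on projective modules form a Serre subcategory
$\CF_0$. The functor $I_Y=\Ext^1_A(-,Y)$ is injective in $\CF_0$, and
$$
\Hom(F,I_Y)\simeq F(\tau^{-1}Y)^\ast\qquad\text{for }F\in\CF_0 .
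$$
If $Y$ is indecomposable and not injective, then
$\soc I_Y\simeq S_{\tau^{-1}Y}$. Every morphism $I_Y\to I_{Y'}$ is induced
by a homomorphism $Y\to Y'$.

A class $\xi\in\Ext^1_A(V,U)$, represented by an exact sequence
\begin{equation}\label{seq}
0\to U\xrightarrow{\iota}M\xrightarrow{\pi}V\to0,
\end{equation}
is a morphism $P_V\to I_U$. Its kernel and image are
$$
K_\xi=\im(P_M\to P_V),\qquad G_\xi=\Ker(I_U\to I_M).
$$
For every module $Y$ we have
\begin{align*}
\dim G_\xi(Y)&=[Y,U\oplus V]-[Y,M],\\
\dim G_\xi(\tau^{-1}Y)&=[U\oplus V,Y]-[M,Y].
\end{align*}
Given $U$ and $V$, the numbers $\dim G_\xi(Y)$ determine $M$, by a theorem
of Auslander (see \cite{Baus}). There is an exact duality between $\CF_0$
and the corresponding category for $A^{\mathrm{op}}$ which sends $G_\xi$
to the functor of the dual sequence. Thus each statement below has a dual
version.

We call $(U,M,V)$ a \emph{closed triple} if $U$ and $V$ are indecomposable,
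$M\not\simeq U\oplus V$, the equalities in \eqref{cond} hold, and
$\CE_M(V,U)\cup\{0\}$ is closed and different from $\{0\}$. We fix a closed
triple until the end of Section~\ref{chains} and put
$$
X=\BP\CE_M(V,U),\qquad H=\CO_X(1),\qquad U'=\tau^{-1}U .
$$
For $x=k\xi\in X$ we write $K_x$ and $G_x$ for the two functors. Their
values at $Y$ form subbundles $\CK(Y)\subseteq P_V(Y)\otimes\CO$ and
$\CG(Y)\subseteq I_U(Y)\otimes\CO$, and
\begin{equation}\label{twist}
(P_V(Y)\otimes\CO)/\CK(Y)\simeq\CG(Y)\otimes H .
\end{equation}
Let $\Hom_A(U,M)^\circ$ and $\Hom_A(M,V)^\circ$ be the sets of the maps
$\iota$ and $\pi$ which occur in sequences \eqref{seq}.

\begin{lem}\label{basic}
\begin{enumerate}
\item[(1)] The spaces $G_x(V)$ and $G_x(U')$ have dimension one.
\item[(2)] Locally on $\CE_M(V,U)$, the pair $(\iota,\pi)$ can be chosen
as a regular function of $\xi$.
\item[(3)] The sets $\Hom_A(U,M)^\circ$ and $\Hom_A(M,V)^\circ$ are open.
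They map regularly onto $X$, with fibres of constant dimension. The fibre
of the second map over $x$ is open in $K_x(M)$.
\item[(4)] The variety $X$ is smooth and irreducible, and
$x\mapsto K_x(M)$ embeds it into a Grassmannian.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $f\in\rad\End_A(V)$. The class $\xi(f+\lambda)$ lies in
$\CE_M(V,U)$ for $\lambda\neq0$, so $\xi f$ lies in $\CE_M(V,U)\cup\{0\}$.
Since $G_{\xi f}$ is a proper subfunctor of $G_\xi$, we get $\xi f=0$.
Hence $G_x(V)=k\xi$. The other assertion is dual.

(2) Choosing cocycles linearly, we realize the middle term of $\xi$ as a
point $M_\xi\in\CO_M$ depending regularly on $\xi$. The spaces
$\Hom_A(M,M_\xi)$ form a vector bundle, which locally has invertible
sections.

(3) Openness follows from the equalities in \eqref{cond}, by
\cite[Lem.3.2]{Z} and its dual. By (1), the line $k\xi$ is the kernel of
each of the maps
$$
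\iota_\ast:\Ext^1_A(V,U)\to\Ext^1_A(V,M),\qquad
\pi^\ast:\Ext^1_A(V,U)\to\Ext^1_A(M,U).
$$
So it depends regularly on $\iota$ and on $\pi$. A map
$\pi'\in\Hom_A(M,V)^\circ$ lies over $x$ if and only if $\xi\pi'=0$, that
is, $\pi'\in K_x(M)$. The fibres of the first map are described dually.

(4) By (2) and (3), $X$ is irreducible and is locally a retract of a
smooth variety. Locally one can choose a point of
$K_x(M)\cap\Hom_A(M,V)^\circ$ as a regular function of the subspace
$K_x(M)$, and this point recovers $x$.
\end{proof}

The proofs of (2)--(4) use the closedness of $\CE_M(V,U)\cup\{0\}$ only
through (1). The next two lemmas exploit the two open sets in (3).

\begin{lem}\label{theta}
Let $K_x\subseteq W\subseteq P_V$. Then
$X_W=\{x'\in X;\;K_{x'}\subseteq W\}$ is closed and irreducible of
dimension $\dim(W/K_x)(M)$. If this dimension is positive, then
$$
\pi\otimes\iota=0\quad\text{in}\quad
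W(M)\otimes_{\End_A(M)}\Hom_A(U,M)
$$
for every sequence \eqref{seq} with $\pi\in W(M)$.
\end{lem}

\begin{proof}
The set $X_W$ is given by the closed condition $K_{x'}(M)\subseteq W(M)$,
and its preimage in $\Hom_A(M,V)^\circ$ is open in $W(M)$. This proves
the first assertion.

The tensor $\pi\otimes\iota$ depends only on $\xi$, and it does so
regularly by Lemma~\ref{basic}(2). The pair $(c\iota,\pi)$ represents
$c^{-1}\xi$. Thus the coordinates of the tensor are sections of $H^{-1}$
on $X_W$, and they vanish.
\end{proof}

\begin{lem}\label{socles}
Let $F\subseteq I_U$ be a subfunctor such that
$X^F=\{x\in X;\;F\subseteq G_x\}$ is not empty.
\begin{enumerate}
\item[(1)] The assignment $\iota\mapsto\iota_\ast$ is a linear surjection
$$
\{\iota\in\Hom_A(U,M);\;\iota_\ast F=0\}\to\Hom(\soc(I_U/F),\soc I_M).
$$
If $\iota$ lies over $x\in X^F$, then its image has kernel $\soc(G_x/F)$.
\item[(2)] Let $\sigma=(\sigma_Y)$ be maximal, for the componentwise order,
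among the vectors $(\dim\soc_Y(G_x/F))_Y$ with $x\in X^F$. The set
$\Sigma\subseteq X^F$ where it is attained is closed and irreducible. The
map
$$
\psi:\Sigma\to\Pi=\prod_{\sigma_Y>0}\Gr(\sigma_Y,\soc_Y(I_U/F)),\qquad
x\mapsto\soc(G_x/F),
$$
is surjective, with irreducible fibres of constant dimension.
\item[(3)] If $\sigma_Y>0$ and $\CS_Y$ is the tautological subbundle, then
$$
H^0(\Sigma,\psi^\ast\CS_Y^\ast)=\soc_Y(I_U/F)^\ast .
$$
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from the injectivity of $I_M$ and the equality
$G_x=\Ker\iota_\ast$.

The set $\Sigma$ is closed by semicontinuity and the maximality of
$\sigma$. The linear maps with kernel of a given dimension form an
irreducible variety, which is smooth over the Grassmannian of kernels and
has irreducible fibres. By (1), the preimage $\widetilde\Sigma$ of
$\Sigma$ in $\Hom_A(U,M)^\circ$ is therefore irreducible and smooth over
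$\Pi$, and its nonempty fibres are irreducible. In particular, the image
of $\psi$ is open. It is also closed, and (2) follows by
Lemma~\ref{basic}(3).

A section of $\psi^\ast\CS_Y^\ast$ is constant on the fibres of $\psi$.
It descends to $\Pi$, because $\widetilde\Sigma\to\Pi$ is smooth and
surjective. This proves (3).
\end{proof}

\section{A projective bundle}\label{bundle}

In this section and the next we assume that $\dim X>0$. Applying
Lemma~\ref{theta} to $W=P_V$, we see that $G_x(M)\neq0$. For an
indecomposable summand $Z$ of $M$ put
$$
L_x=\{c\in G_x(Z);\;c\circ\rad(M,Z)=0\}.
$$
These spaces describe the socle of the $\End_A(M)$-module $G_x(M)$. The
condition $L_x\neq0$ is closed and $X$ is irreducible. We can thus fix
$Z$ such that $L_x\neq0$ for all $x$. Let $\mu$ be the multiplicity of $Z$
in $M$. Let $J\subseteq P_Z$ be the subfunctor generated by $\rad(M,Z)$,
and put
$$
P=P_Z/J,\qquad n=\dim P(U').
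$$

\begin{lem}\label{hecke}
Let $x\in X$. Let $D_x\subseteq G_x$ be the subfunctor generated by $L_x$,
and let $W=W_x$ be its preimage in $P_V$. Then $\dim L_x=1$ and
$X_W\simeq\BP^\mu$. The bundle $H$ restricts to $\CO(n)$ on $X_W$, and
$n=1$ or $\mu=1$.
\end{lem}

\begin{proof}
We start with any subspace of $L_x$ of dimension $s\geq1$, and define $W$
using this subspace. Then $W$ and $K_x$ agree on the indecomposable
summands $Z'\not\simeq Z$ of $M$, and $K_x(Z)$ has codimension $s$ in
$W(Z)$. The same holds for every $K_{x'}$ with $x'\in X_W$, by dimension.
Moreover, $\dim X_W=s\mu$.

For a functor $F$, let $F^-$ be the subfunctor generated by the spaces
$F(Z')$ and by $F(Z)\circ\rad\End_A(Z)$. Put $B=(W/W^-)(Z)$. For a sequence
\eqref{seq}, denote by $\iota_i:U\to Z$ and $\pi_i:Z\to V$ the components
at the $\mu$ copies of $Z$. The $\pi_i$ span $(K_x/K_x^-)(Z)$, so
$\dim B\leq\mu+s$.

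If $s=1$, then each $K_{x'}$ with $x'\in X_W$ contains $W^-$ and is
determined by a hyperplane of $B$. Since $\dim X_W=\mu$, we get
$\dim B=\mu+1$, and hence $W^-=K_x^-$. For general $s$, the functor $W$ is
a sum of functors of this special kind. So again $W^-=K_x^-$ and
$\dim B=\mu+s$.

For $x'\in X_W$, the image of $K_{x'}(Z)$ in $B$ has dimension at most
$\mu$ and codimension at most $s$. Both bounds are therefore attained, and
$K_{x'}^-=W^-$. We obtain an injective morphism $X_W\to\Gr(\mu,B)$, which
is bijective by dimension. Its composition with the map from
$W(M)\cap\Hom_A(M,V)^\circ$ is smooth. So it is birational, and hence an
isomorphism. Let $\CR$ and $\CQ$ be the tautological subbundle and
quotient bundle.

Composition gives a surjection $\CR_{x'}\otimes P\to K_{x'}/W^-$. We claim
that it is injective. Take a sequence \eqref{seq} over $x'$.
Lemma~\ref{theta} gives $\sum\pi_i\otimes\iota_i=0$ in $B\otimes P(U)$.
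The $\pi_i$ are linearly independent in $B$, so all $\iota_i$ lie in
$J(U)$. Suppose that $f_i:Y\to Z$ satisfy $\sum\pi_if_i\in K_{x'}^-(Y)$.
Then $\sum\pi_if_i=\pi g$ for a map $g:Y\to M$ whose $Z$-components lie in
$J(Y)$. By exactness there is $e:Y\to U$ with $f_i\equiv\iota_ie$ modulo
$J(Y)$. Thus $f_i\in J(Y)$, as claimed.

The nonzero subfunctor $W/K_{x'}$ of $P_V/K_{x'}\simeq G_{x'}$ contains
the socle $G_{x'}(U')$. Evaluating at $U'$ and using \eqref{twist}, we get
an exact sequence on the Grassmannian
\begin{equation}\label{steiner}
0\to\CR\otimes P(U')\to(W/W^-)(U')\otimes\CO\to H\to0 .
\end{equation}
Hence the total Chern classes satisfy $c(\CQ)^n=1+c_1(H)$. In degree one
this says $c_1(H)=nc_1(\CQ)$, so $n\geq1$. In degree two it says
$$
n\,c_2(\CQ)+\binom n2c_1(\CQ)^2=0 .
$$
Both terms are nonnegative combinations of Schubert classes, so both
vanish. The first gives $s=1$, and the second gives $n=1$ or $\mu=1$.
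\end{proof}

The spaces $L_x$ now form a line bundle. Let $X'$ be the image of the
morphism $q:x\mapsto W_x(M)$ to a Grassmannian. If $x'\in X_{W_x}$, then
$(W_x/K_{x'})(Z)=L_{x'}$, and so $W_{x'}=W_x$. Thus the varieties $X_{W_x}$
are the fibres of $q$. The spaces $B$ form a vector bundle $\CB$ on $X'$,
and Lemma~\ref{basic}(4) identifies $q:X\to X'$ with the $\BP^\mu$-bundle
$\Gr(\mu,\CB)$. Note that $G_x/D_x\simeq P_V/W_x$ depends only on $q(x)$.

\begin{lem}\label{twocases}
If $n=1$, then the subfunctor $D_x$ of $I_U$ does not depend on $x$. If
$n\geq2$, then $X\simeq\BP^1\times X'$ over $X'$, and $D_x=D_{x'}$ if and
only if $x$ and $x'$ have the same first coordinate.
\end{lem}

\begin{proof}
An element of $L_x$ is determined by the linear form which it induces on
$P(U')$, with values in $\soc_{U'}I_U\simeq k$. So $x\mapsto L_x$ is a
morphism $\varphi:X\to\BP P(U')^\ast=\BP^{n-1}$. This settles the case
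$n=1$.

Let $n\geq2$, so that $\mu=1$. We have
$\varphi^\ast\CO(1)=H\otimes\CQ^{-1}$. On a fibre of $q$, the sequence
\eqref{steiner} identifies $(W/W^-)(U')$ with $H^0(\CO(n))$. Its first map
is injective, so $P(U')\to H^0(\CO(n-1))$ is injective, and hence
bijective. Thus $\varphi$ embeds each fibre, and the bundle
$q_\ast\varphi^\ast\CO(1)$ is trivial.

This bundle is a twist of $\Sym^{n-1}\CB$ by a line bundle. The vanishing
of its first two Chern classes gives, with rational coefficients,
$$
c_1(\varphi^\ast\CO(1))=(n-1)\bigl(c_1(\CQ)-\tfrac12c_1(\CB)\bigr),
\qquad c_1(\CB)^2=4c_2(\CB).
$$
Since $c_1(\CQ)^2-c_1(\CB)c_1(\CQ)+c_2(\CB)=0$, the square of
$c_1(\varphi^\ast\CO(1))$ is zero. So $\varphi(X)$ is a curve, and every
fibre of $q$ maps isomorphically onto it. The required isomorphism is
$(\varphi,q)$.
\end{proof}

\section{The constant subfunctor}\label{constant}

Put $C=\bigcap_{x\in X}G_x$. It is the common kernel of the maps
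$\iota_\ast$, where $\iota$ runs through a basis of $\Hom_A(U,M)$, so it
belongs to $\CF_0$. It contains the socle of $I_U$. We have $C(V)=0$,
because $\dim X>0$.

\begin{lem}\label{simple}
The socle of $G_x/C$ is simple for every $x\in X$.
\end{lem}

\begin{proof}
By \eqref{twist}, on a fibre of $q$ the spaces $(G_x/D_x)(Y)$ form a sum
of copies of $H^{-1}$. The constant space $C(Y)$ maps to it by zero.
Hence $C\subseteq D_x$.

Apply Lemma~\ref{socles} to $F=C$ and any maximal vector $\sigma$. We have
to show that $\sum\sigma_Y=1$.

\emph{Case $n=1$.} Here $C=D_x$, so $G_x/C\simeq P_V/W_x$. Therefore
$\Sigma$ is a union of fibres of $q$. By \eqref{twist}, the bundle
$\psi^\ast\CS\otimes H$ is formed by the socles of the functors $P_V/W_x$,
so it is a pullback along $q$. Lemma~\ref{rankone} applies.

\emph{Case $n\geq2$.} Write $x=(p,w)\in\BP^1\times X'$, $D_x=D_p$,
$W_x=W_w$ and $H=\CO(n)\boxtimes H'$. We first prove that
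\begin{equation}\label{noskip}
\soc(G_x/C)=\soc(D_p/C).
\end{equation}
This is clear at a module $Y$ with $\soc_Y(P_V/W_w)=0$. Otherwise choose a
maximal vector $\sigma'$ of socle multiplicities of the functors
$P_V/W_{w'}$, $w'\in X'$, such that $\sigma'_Y>0$. Let $\Sigma'\subseteq X'$
be the set where it is attained. Let $\CW$ be the bundle on $\Sigma'$
formed by the spaces $\soc_Y(P_V/W_{w'})$, twisted by $(H')^{-1}$. By
\eqref{twist}, the bundle $\CO(-n)\boxtimes\CW$ embeds into the bundle
with fibres $(I_U/D_p)(Y)$. This yields a map of bundles on $\BP^1$, with
fibres
$$
H^0(\Sigma',\CW^\ast)^\ast\otimes\CO(-n)_p\to(I_U/D_p)(Y).
$$
We have $X^{D_p}=\{p\}\times X'$, since $\dim L_x=1$. So
Lemma~\ref{socles}(3), applied to $F=D_p$, shows that this map is
injective with image $\soc_Y(I_U/D_p)$, for every $p$. These socles thus
form a sum of copies of $\CO(-n)$. The constant space $\soc_Y(I_U/C)$ maps
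to it by zero, and \eqref{noskip} follows.

By \eqref{noskip}, we have $\Sigma=\Lambda\times X'$, where $\Lambda$ is a
point or $\BP^1$, and $\psi$ factors through $\Lambda$. Put
$h_Y=\dim\soc_Y(I_U/C)$ and $\mu_Y=\dim\soc_YI_M$. By the definition of
$C$, the inequality $h_Y>0$ implies $\mu_Y>0$.

If $\Lambda$ is a point, then so is $\Pi$, and $\sigma_Y=h_Y$ whenever
$\sigma_Y>0$. By Lemma~\ref{socles}(1), the codimension of $\Sigma$ is
$\sum\sigma_Y\mu_Y$. It equals one, so $\sum\sigma_Y=1$. If
$\Lambda=\BP^1$, then $\Sigma=X$, and no factor of $\Pi$ is a point, again
by the definition of $C$. As $\dim\Pi\leq1$, we get $\Pi=\Gr(1,k^2)$.
\end{proof}

By semicontinuity, the socle in Lemma~\ref{simple} is isomorphic to one
simple functor $S_Y$ for all $x$. We fix this $Y$ and put
$$
U_1=\tau Y,\qquad E=\soc_Y(I_U/C).
$$
Lemma~\ref{socles} gives a surjection $\psi:X\to\BP E$, and $\dim E\geq2$
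by the definition of $C$. A general linear map $E\to\soc_YI_M$ has a
one-dimensional kernel. Hence $U_1$ is a summand of $M$ of multiplicity
$\dim E-1$. For each sequence \eqref{seq} over $x$, the map $\iota_\ast$
induces an isomorphism
\begin{equation}\label{firststep}
E/\psi(x)\to\soc_YI_M .
\end{equation}

\begin{lem}\label{nowrap}
We have $G_x(U_1)=0$ and $\dim(G_x/C)(Y)=1$.
\end{lem}

\begin{proof}
Suppose that $G_x(U_1)$ contains a nonzero element. Let $W\subseteq P_V$ be
the preimage of the subfunctor generated by it. Then $\dim X_W>0$, and
there is a nonzero morphism $\lambda:W\to S_{U_1}$. Take a sequence
\eqref{seq} with $\pi\in W(M)$, and let $\iota_i$ and $\pi_i$ be the
components at the copies of $U_1$. For $e\in E$, the expression
$$
\sum_i\lambda(\pi_i)\,(\iota_i)_\ast(e)\in\soc I_{U_1}
$$
depends only on the tensor $\pi\otimes\iota$, since $\rad\End_A(M)$
annihilates both $S_{U_1}(M)$ and $\soc I_M$. It vanishes by
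Lemma~\ref{theta}. By \eqref{firststep}, all $\lambda(\pi_i)$ are zero. But
$\pi$ ranges over a dense subset of $W(M)$, so $\lambda=0$, a
contradiction.

Suppose that $\dim(G_x/C)(Y)\geq2$. Then some nonzero morphism
$G_x/C\to I_{U_1}$ vanishes on the socle. Let $F/C$ be its kernel. We have
$\soc_Y(G_x/F)\neq0$, and $\psi(x')=\psi(x)$ for all $x'\in X^F$. The
nonzero space $E/\psi(x)$ embeds into $\soc_Y(I_U/F)$. By
\eqref{firststep}, it meets $\soc_Y(G_{x'}/F)$ trivially for all
$x'\in X^F$. This contradicts the surjectivity in Lemma~\ref{socles}(2),
for a maximal vector with $\sigma_Y>0$.
\end{proof}

\begin{prop}\label{step}
There are a closed triple $(U_1,M_1,V)$, with variety $X_1$ and line
bundle $H_1$, and a surjection $\rho:X\to X_1$, such that
$G_{\rho(x)}\simeq G_x/C$ and the following hold.
\begin{enumerate}
\item[(1)] There is a linear map
$\Ext^1_A(V,U)\to E\otimes\Ext^1_A(V,U_1)$ which sends each line $x\in X$
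onto $\psi(x)\otimes\rho(x)$. In particular,
$H=\psi^\ast\CO(1)\otimes\rho^\ast H_1$.
\item[(2)] The spaces $\Ext^1_{\CF}(G_{x_1},C)$, $x_1\in X_1$, form a
subbundle $\CV$ of $E\otimes\CO$, and $(\psi,\rho)$ identifies $X$ with
$\BP\CV$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose maps $j_1,\ldots,j_h:U\to U_1$ inducing a basis of
$\Hom_k(E,\soc_YI_{U_1})$. They annihilate $C$. By Lemma~\ref{nowrap}, the
space $\Hom(G_x/C,I_{U_1})$ is spanned by one embedding. So the tuple
$(j_1\xi,\ldots,j_h\xi)$ has the form $e\otimes\xi_1$, where $e$ spans
$\psi(x)$ and $G_{\xi_1}\simeq G_x/C$. This is the linear map in (1).

The dimensions of the values of $G_{\xi_1}$ do not depend on $x$, so
neither does the middle term $M_1$ of $\xi_1$. The functor $G_{\xi_1}$
vanishes at $U_1$ and at $\tau^{-1}V$, which gives the equalities in
\eqref{cond} for $(U_1,M_1,V)$. Its values at $V$ and $\tau^{-1}U_1$ have
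dimension one. Hence Lemma~\ref{basic} holds for
$X_1=\BP\CE_{M_1}(V,U_1)$, although we do not yet know that $X_1$ is
projective. We put $\rho(x)=k\xi_1$.

Since $C(V)=C(U_1)=0$, we have
$$
\Ext^1_{\CF}(G_{x_1},C)\simeq\Hom(K_{x_1},C)\simeq C(M_1)
$$
for $x_1\in X_1$. So these spaces form a vector bundle $\CV$. The
restriction of $\xi$ to $K_{\rho(x)}$ is a surjection onto $C$ with kernel
$K_x$. This defines an injective morphism $X\to\BP\CV$. We construct a
local inverse.

A point of $\CV$ is given by a pair
$(\pi_1,a)\in\Hom_A(M_1,V)^\circ\times C(M_1)$, and we view $a$ as a
morphism $P_{M_1}\to C$. For a pair coming from $x$, the morphism $a$ is
surjective, and $\pi=\pi_1f$ for some $f\in(\Ker a)(M)$. For nearby pairs
$a$ remains surjective. So $f$ extends to a regular section of
$(\Ker a)(M)$, and $\pi_1f$ remains in $\Hom_A(M,V)^\circ$. Let $x'\in X$
and $x_1\in X_1$ be the images of $\pi_1f$ and $\pi_1$. Then $K_{x'}$ lies
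in the kernel of the induced surjection $K_{x_1}\to C$, and they are equal
by dimension. The resulting copy of $C$ in $G_{x'}\subseteq I_U$ is $C$
itself, since $\dim\Hom(C,I_U)=\dim C(U')=1$. Thus $x'$ maps to the given
point of $\BP\CV$.

The morphism $X\to\BP\CV$ is therefore injective, proper and birational,
with smooth target. It is an isomorphism. In particular, $X_1=\rho(X)$ is
projective, so the new triple is closed.

Finally, restriction to the socle is a linear map
$$
\Ext^1_{\CF}(G_{x_1},C)\to\Ext^1_{\CF}(S_Y,C)=E .
$$
It sends the line corresponding to $x\in\rho^{-1}(x_1)$ onto $\psi(x)$.
Every line corresponds to such a point, so the map is injective.
\end{proof}

\section{Extensions and chain varieties}\label{chains}

We order the pairs $(\dim X,\deg X)$ lexicographically. This pair
decreases on passing from $X$ to $X_1$. Indeed, if $\rho$ is an
isomorphism, then $H\otimes H_1^{-1}$ is nontrivial and globally
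generated. So Proposition~\ref{step} can be applied repeatedly until we
reach a point. We get a tower
$$
X\to X_1\to\cdots\to X_r=\{\mathrm{pt}\}
$$
and a closed embedding $X\subseteq\BP E_1\times\cdots\times\BP E_r$, with
$E_1=E$ and $H=\CO(1,\ldots,1)$. The next lemma says that only neighbouring
coordinates can be related.

\begin{lem}\label{neighbours}
Let $r\geq2$. Then either $\CV=E_1\otimes\CO$, or there is a nondegenerate
pairing of $E_1$ with $E_2$ such that the fibre of $\CV$ at
$(p_2,\ldots,p_r)$ is $p_2^\perp$.
\end{lem}

\begin{proof}
We use induction on $(\dim X,\deg X)$, together with the dual of
Proposition~\ref{step}. Let $T=P_V/\sum_xK_x$ be the largest constant
quotient of the functors $G_x$. The dual construction gives a closed
triple $(U,M^\flat,V^\flat)$ and a projective bundle $X\to X^\flat$, whose
functors are $G_x^\flat=\Ker(G_x\to T)$.

By \eqref{twist}, the map $C\to T$ is zero. The equality $G_x^\flat=C$
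holds if and only if $X^\flat$ is a point, and if and only if $X_1$ is a
point. As $r\geq2$, it does not hold. Therefore $G_x^\flat/C$ contains the
socle of $G_x/C$, and $X^\flat$ has the same $C$, $U_1$, $E$ and $\psi$ as
$X$. Dually, $X_1$ has the same $T$ and $V^\flat$ as $X$. So the two
constructions commute. Put
$$
X_\ast=(X^\flat)_1=(X_1)^\flat\subseteq\BP\Ext^1_A(V^\flat,U_1),
$$
and let $H_\ast$ be its hyperplane bundle. We have $X^\flat=\BP\CV^\flat$
and $X_1=\BP\CW$, where $\CV^\flat$ and $\CW$ are subbundles of trivial
bundles on $X_\ast$. Denote their ranks by $a+1$ and $b+1$. Omitting
pullbacks from the notation, we have $H_1=H_\ast\otimes\CO_{\BP\CW}(1)$ and
$\CV\subseteq\CV^\flat$ on $X_1$. The rank $c$ of $\CV^\flat/\CV$ is the
codimension of $X$ in $X^\flat\times_{X_\ast}X_1$.

We compute the class of $\CV^\flat/\CV$ in the Grothendieck group of $X_1$.
Take a finite injective resolution of $C$ in $\CF$, with terms
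$\Hom_A(Y^i,-)^\ast$. Then $\Ext^\bullet_{\CF}(F,C)$ is the cohomology of a
complex with terms $F(Y^i)^\ast$. For $F=G_{x_1}$ only the first cohomology
survives, because $C(V)=C(U_1)=0$. The same holds for the functors of
$X_\ast$. Thus
$$
[\CV]=-\sum_i(-1)^i[\CG_1(Y^i)^\ast],\qquad
[\CV^\flat]=-\sum_i(-1)^i[\CG_\ast(Y^i)^\ast],
$$
where $\CG_1$ and $\CG_\ast$ are the families of subfunctors of $I_{U_1}$
attached to $X_1$ and $X_\ast$. By \eqref{twist}, we have
$\CG_1/\CG_\ast=T\otimes H_1^{-1}$. The difference of the two classes is
therefore a multiple of $[H_1]$, and comparing ranks gives
\begin{equation}\label{kclass}
[\CV^\flat/\CV]=c\,[H_1].
\end{equation}

Suppose that $c=0$, so that $\CV=\CV^\flat$. If $X_\ast$ is a point, then
$\CV^\flat=E_1$, as $X^\flat$ maps onto $\BP E_1$. Otherwise $X_\ast$ has
the same first projective space $\BP E_2$ as $X_1$, and we conclude by the
induction hypothesis for $X^\flat$.

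Suppose that $c\geq1$. On a fibre $\BP^b$ of $X_1\to X_\ast$, the total
Chern class of $\CV$ is $(1+h)^{-c}$, where $h$ is the hyperplane class.
Its term of degree $b$ is not zero. Hence the rank $a+1-c$ of $\CV$ is at
least $b$. Dually, $b+1-c\geq a$. It follows that $c=1$ and $a=b$. Now
\eqref{kclass} gives $\CV^\flat/\CV\simeq H_1$. The surjection
$\CV^\flat\to H_1$ corresponds to a map
$$
\CV^\flat\to H_\ast\otimes\CW^\ast
$$
on $X_\ast$. Its image in each fibre is a space of linear forms without a
common zero, so the map is an isomorphism. Consequently,
$\det\CV^\flat\otimes\det\CW\simeq H_\ast^{a+1}$. The right hand side is
ample, while the dual of the left hand side is globally generated. So
$X_\ast$ is a point. Then $X^\flat=\BP E_1$, and $X_1$ is a projective
space with $H_1=\CO(1)$, which forces $r=2$. The displayed isomorphism is
the required pairing.
\end{proof}

\begin{prop}\label{key}
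For every closed triple, the variety $\BP\CE_M(V,U)$, embedded in its
linear span, is a Segre product of chain varieties.
\end{prop}

\begin{proof}
Apply Lemma~\ref{neighbours} to $X,X_1,\ldots,X_{r-2}$, and note that
$X_{r-1}=\BP E_r$ if $r\geq1$. We see that $X$ is cut out of
$\BP E_1\times\cdots\times\BP E_r$ by nondegenerate pairings of some pairs
of consecutive coordinates. So $X$ is a product of chain varieties.

Iterating Proposition~\ref{step}(1) gives a linear map from the span of
$\CE_M(V,U)$ to $E_1\otimes\cdots\otimes E_r$ which induces the Segre
embedding of $X$. By Lemma~\ref{acm}, the multilinear forms span
$H^0(X,H)$. Hence this linear map is injective.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof1}

By \eqref{bongartz}, we have to describe the closure of $\CE=\CE_M(V,U)$.
Dividing $A$ by the annihilator of $M$ does not change $\CE$, so we may
assume that $A$ is finite dimensional. The middle term of a class in
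$\ov\CE$ is a degeneration of $M$, and it degenerates to $N$. By
minimality, $\ov\CE=\CE\cup\{0\}$.

Decompose $U$ and $V$ into indecomposable modules. Since $\ov\CE$ is
closed and stable under the automorphisms of $U$ and $V$, it is stable
under all their endomorphisms. Hence $\CE$ contains a class $\xi_0$ in a
single block $\Ext^1_A(V_0,U_0)$. Let $M_0$ be its middle term as an
extension of $V_0$ by $U_0$. By the Krull--Schmidt theorem, $\CE$ meets
this block in $\CE_{M_0}(V_0,U_0)$, and $(U_0,M_0,V_0)$ is a closed triple.
Let $X$ be its variety.

Let $Y$ be an indecomposable summand of $V$ with $G_{\xi_0}(Y)\neq0$, say
$\xi_0f\neq0$ for $f:Y\to V_0$. Then $\xi_0f\in\CE$, so the inclusion
$G_{\xi_0f}\subseteq G_{\xi_0}$ is an equality. Comparing tops, we get
$Y\simeq V_0$. Thus every $\xi\in\CE$ vanishes on the summands of $V$ not
isomorphic to $V_0$. Its restrictions to the copies of $V_0$ are
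proportional, since $\dim G_\xi(V_0)=1$. The dual statements hold for $U$.
Let $a+1$ and $b+1$ be the multiplicities of $U_0$ in $U$ and of $V_0$ in
$V$. We conclude that
$$
\ov\CE=\{u\otimes v\otimes\xi;\;u\in k^{a+1},\ v\in k^{b+1},\
\xi\in\CE_{M_0}(V_0,U_0)\}.
$$
This is the cone over $\BP^a\times\BP^b\times X$. It has the required form
by Proposition~\ref{key}, and it is normal and Cohen--Macaulay by
Lemma~\ref{acm}. Finally, Lemma~\ref{theta} gives
$\dim X=\dim G_{\xi_0}(M_0)$, and therefore
\begin{align*}
\dim\CO_M-\dim\CO_N&=[N,N]-[M,M]\\
&=\dim G_{\xi_0}(\tau^{-1}N)+\dim G_{\xi_0}(M)=(a+1)+(b+\dim X).
\end{align*}
The last assertion of the theorem is proved in Section~\ref{example}.
\qed

\section{Proof of Theorem~\ref{main2}}\label{proof2}

As in the previous section, minimality lets us replace the given class by
one of its nonzero blocks. So $N=U_0\oplus V_0\oplus L$ and
$M\simeq M_0\oplus L$, where $U_0$ and $V_0$ are indecomposable and $M_0$ is
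the middle term of a class $\xi\in\Ext^1_A(V_0,U_0)$. Since $U_0$ and $V_0$
have no self-extensions, we have $[U_0,M]=[U_0,N]$ and $[M,V_0]=[N,V_0]$.

Let $Y$ be an indecomposable summand of $L$ with $[Y,M]<[Y,N]$. Then
$\xi f\neq0$ for some $f:Y\to V_0$. The class $(0,\xi f)$ lies in the
closure of the orbit of $(\xi,0)\in\Ext^1_A(V_0\oplus Y,U_0)$ under the
automorphisms of $V_0\oplus Y$. By minimality, the two classes have
isomorphic middle terms. Hence $G_{\xi f}=G_\xi$ and $Y\simeq V_0$.

Thus \eqref{cond} holds for the decomposition of $N$ whose second part is
the sum of all copies of $V_0$ in $V_0\oplus L$. Theorem~\ref{main}
applies.
\qed

\medskip

Indecomposable preprojective modules have no self-extensions. Moreover,
the degeneration order on preprojective modules is generated by short
exact sequences \cite[Sect.4]{Bext}. So Theorem~\ref{main2} applies to all
their minimal degenerations. Together with the example below, this proves
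Corollary~\ref{preproj}.

\section{Example}\label{example}

The empty product is given by the nonsplit sequence of representations of
the quiver with two vertices joined by one arrow. Now let $t\geq1$, and fix
$m_i\geq2$ and $n_i\geq1$ for $i\leq t$.

We build a tree together with a walk in it. Start at a vertex. At the
$i$-th stage, attach a new edge $e_i$ at the current vertex, and take $n_i$
steps back and forth along $e_i$. Replace each $e_i$ by $m_i$ parallel
arrows, and let $A$ be the path algebra of the resulting quiver. The walk
lifts to a path
$$
Z_0\to Z_1\to\cdots\to Z_r,\qquad r=n_1+\cdots+n_t,
$$
of nonprojective modules in the preprojective component. Arrows between
these modules join only consecutive ones. We have $Z_{j+1}=\tau^{-1}Z_{j-1}$
exactly when the steps $j$ and $j+1$ use the same edge. Put $U=\tau Z_0$
and $V=Z_r$.

Consider the functors $G$ with $G(Z_j)=k$ for all $j$ which vanish on the
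other indecomposable modules. The preprojective component is presented by
its mesh relations. So $G$ is given by linear forms $p_1,\ldots,p_r$ on the
spaces of irreducible maps along the path, subject to $p_j\cdot p_{j+1}=0$
whenever the steps $j$ and $j+1$ use the same edge. The functor $G$ has
top $S_V$ and socle $S_{Z_0}$ if and only if all $p_j$ are nonzero. In this
case the composition $P_V\to G\to I_U$ is a class $\xi$ with
$G_\xi\simeq G$.

All these classes have the same middle term $M$, and they exhaust
$\CE_M(V,U)$. As a linear form on $\Hom_A(Z_0,V)$, the class $\xi$ equals
$p_1\otimes\cdots\otimes p_r$ on the compositions of irreducible maps
through $Z_1,\ldots,Z_{r-1}$, and it vanishes on all other compositions.
Hence $\BP\CE_M(V,U)$ is the Segre product of the varieties $\Ch(m_i,n_i)$.
The module $M$ is preprojective. The module $N=U\oplus V$ satisfies
\eqref{cond}, because $G(U)=G(\tau^{-1}V)=0$.

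It remains to check minimality. Let $L\not\simeq N$ be a degeneration of
$M$ which degenerates to $N$. By semicontinuity, \eqref{cond} holds with
$L$ in place of $M$. So $L$ is the middle term of a nonzero class
$\eta\in\Ext^1_A(V,U)$, and $\dim G_\eta(Y)\leq\dim G(Y)$ for all $Y$. The
functor $G_\eta$ is generated at $Z_r$ and does not vanish at $Z_0$. It is
therefore nonzero at every $Z_j$. Thus its values have the same dimensions
as those of $G$, and $L\simeq M$.

\end{document}
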